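\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
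\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weyl groups of fine gradings over an arbitrary field]{Weyl groups of fine gradings on central simple algebras, octonions and Albert algebras over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl group of a grading consists of the permutations of the homogeneous components that come from automorphisms of the algebra. Elduque and Kochetov determined it for the fine gradings on matrix algebras, octonions and the Albert algebra over an algebraically closed field, with characteristic $2$ excluded in the last case. We remove all hypotheses on the field and allow all forms of these algebras. The main step is a classification of the fine gradings on all Albert algebras. There are six types, and in the four types that depend on parameters the Weyl group is the stabilizer of a norm homomorphism in an explicit finite group. Over an algebraically closed field of characteristic $2$ there are exactly two fine gradings, with Weyl groups $W(F_4)$ and $SL_3(3)$.
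\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is an arbitrary field, algebras are unital and finite-dimensional over $\FF$, and grading groups are abelian and written additively.

\begin{df}
A \emph{$G$-grading} on an algebra $\cA$ is a decomposition $\Gamma:\cA=\bigoplus_{g\in G}\cA_g$ with $\cA_g\cA_h\subset\cA_{g+h}$. Its \emph{support} is the set of $g$ with $\cA_g\neq0$. It is a \emph{division grading} if all nonzero homogeneous elements are invertible.
\end{df}

In order to include characteristic $2$, we regard Albert algebras as quadratic Jordan algebras. The conditions on a grading are then $1\in\cA_0$, $U_{\cA_g}\cA_h\subset\cA_{2g+h}$ and $\{\cA_g,\cA_h,\cA_k\}\subset\cA_{g+h+k}$. For $\chr\FF\ne2$ this is the usual notion. In all cases a $G$-grading amounts to a morphism from the diagonalizable group scheme $G^D$ to the automorphism group scheme $\bAut(\cA)$.

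\begin{df}
An \emph{equivalence} of two gradings is an isomorphism of algebras that maps components onto components. A grading $\Gamma'$ is a \emph{refinement} of $\Gamma$, and $\Gamma$ a \emph{coarsening} of $\Gamma'$, if each component of $\Gamma'$ lies in a component of $\Gamma$. A grading without proper refinements is \emph{fine}.
\end{df}

Among the groups over which a given decomposition $\Gamma$ can be realized as a grading, there is a \emph{universal group} $U(\Gamma)$, from which all other realizations are induced by homomorphisms. An equivalence induces an isomorphism of universal groups; see \cite{PZ} and \cite[Chapter 1]{EKmon}.

\begin{df}
Let $\Aut(\Gamma)$ be the group of self-equivalences of $\Gamma$, and let $\Stab(\Gamma)$ be the subgroup of those that preserve every component. The \emph{Weyl group} is $W(\Gamma)=\Aut(\Gamma)/\Stab(\Gamma)$, viewed as a subgroup of $\Aut(U(\Gamma))$.
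\end{df}

For algebraically closed $\FF$, the Weyl groups of the fine gradings on matrix algebras, the Cayley algebra and, if $\chr\FF\ne2$, the Albert algebra were found by Elduque and Kochetov \cite{EKW}. The Albert case rests on the classification in \cite{DM} (characteristic $0$) and \cite{EKF4} (characteristic not $2$).

Several results go beyond that setting. Gradings on Cayley algebras are known over any field \cite{E98,EKG2}. Rodrigo-Escudero \cite{RE} reduced the associative problem to division gradings, and treated these over the reals. Gradings on real Albert algebras were studied in \cite{CDM}. Elduque \cite{E25} introduced the Weyl group scheme of a grading and showed that, over a general field, it can be larger than the Weyl group. For algebraically closed fields of any characteristic, there are general results on maximal diagonalizable subgroup schemes \cite{EKAF} and a classification of cyclic gradings on simple Lie algebras of classical type \cite{KY}. To our knowledge, the fine gradings on Albert algebras have not been classified in characteristic $2$, nor over general fields.

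In this paper the three computations of \cite{EKW} are carried out over every field and for every form of the algebra. Section \ref{se:csa} gives the Weyl group of any division grading, and hence of any fine grading, on a central simple associative algebra. (We do not list the fine division gradings themselves.) Section \ref{se:oct} covers Cayley algebras, where the answer follows quickly from the known classification. Section \ref{se:Albert} is the main part: it classifies the fine gradings on all Albert algebras up to equivalence and computes their Weyl groups. The outcome is stated in Theorem \ref{th:main} and Figure \ref{fig:table}. The proof does not use the classification over algebraically closed fields. It has to produce gradings that are fine over $\FF$ but not over its algebraic closure, with universal groups $\ZZ_3^2$, the trivial group and, in characteristic $2$, $\ZZ_2^4$ and $\ZZ\times\ZZ_2^2$.

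\section{Central simple algebras}\label{se:csa}

In this section algebras are associative. We write $\FF_s$ for a separable closure of $\FF$.

\subsection{Gradings on central simple algebras}

\begin{theorem}[{\cite[Theorem 8 and Proposition 16]{RE}}]\label{th:RE}
Let $\Gamma$ be a fine grading on a central simple algebra. Then the algebra is $M_k(\cD)$, where $\cD$ carries a fine division grading $\Gamma_0$, with support $T$, and $\deg(E_{ij}\otimes d)=g_i-g_j+\deg d$ for free generators $g_1,\dots,g_k$. Moreover,
\[
W(\Gamma)\cong (T^k/T)\rtimes\bigl(W(\Gamma_0)\times\Sym(k)\bigr),
\]
where $T$ is imbedded diagonally in $T^k$.\hfill$\square$
\end{theorem}

So let $\cD$ be central simple with a division grading $\Gamma_0$. Its support $T$ is a finite group, and $W(\Gamma_0)\subset\Aut(T)$. We extract invariants from the centralizer $\cZ$ of $\cD_0$ in $\cD$. The idea of using $\cZ$, with its action of $T$, is due to Picco and Platzeck \cite{PP} and Elduque and Kochetov \cite{EKGal}.

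Let $L$ be the center of $\cD_0$. By the double centralizer theorem, $\cZ$ is simple with center $L$, and its centralizer is $\cD_0$. For $0\ne x_t\in\cD_t$ we have $\cD_t=\cD_0x_t$, so $t\cdot z=x_tzx_t^{-1}$ is a well-defined action of $T$ on $\cZ$, and
\begin{equation}\label{eq:Dt}
\cD_t=\{x\in\cD\mid xz=(t\cdot z)x\text{ for all }z\in\cZ\}.
\end{equation}
Since $\cZ^T=\FF$, the extension $L/\FF$ is Galois with group $T/T_0$, where $T_0$ is the kernel of the action on $L$. The Skolem--Noether theorem for $\cD_0$ shows that $T_0$ is the support of $\cZ$. Thus $\cZ=\bigoplus_{s\in T_0}Lz_s$ with $\deg z_s=s$, and
\[
s\cdot z_{s'}=\beta(s,s')z_{s'},\qquad z_sz_{s'}=\beta(s,s')z_{s'}z_s,
\]
for an alternating bicharacter $\beta$ on $T_0$. It is independent of the choice of the $z_s$, so its values are fixed by $T$ and lie in $\FF^\times$. It is nondegenerate because $L$ is the center of $\cZ$. In particular, $\chr\FF$ does not divide $|T_0|$.

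The algebra $\bar\cZ=\cZ\otimes\FF_s$ is a product of simple ideals, which $T/T_0$ permutes simply transitively. Fix one of them, $\cB=\bigoplus_{s\in T_0}\FF_sz_s$. Let $H\subset T$ be a subgroup with $T/H$ cyclic, and put $H_0=H\cap T_0$. Then $\cB^{H_0}$ is spanned by the $z_s$ with $s$ in $H_0^\perp$, a cyclic group dual to $T_0/H_0$. Hence $\cB^{H_0}$ is a product of copies of $\FF_s$, permuted simply transitively by $T_0/H_0$. It follows that $\bar\cZ^H$ is a product of copies of $\FF_s$, permuted simply transitively by $T/H$. The Galois action commutes with $T$, so there is a homomorphism
\[
\chi_H\colon\Gal(\FF_s/\FF)\to T/H\quad\text{with}\quad\gamma(\veps)=\chi_H(\gamma)\cdot\veps
\]
for all primitive idempotents $\veps$ of $\bar\cZ^H$. It is the character of the cyclic Galois algebra $\cZ^H$.

\subsection{The Weyl group of a division grading}

\begin{theorem}\label{th:csa}
Let $\Gamma_0$ be a division grading on a central simple algebra over $\FF$. Then $W(\Gamma_0)$ consists of the $\vphi\in\Aut(T)$ such that $\vphi(T_0)=T_0$, $\vphi$ preserves $\beta$, and $\chi_{\vphi(H)}=\vphi\circ\chi_H$ for every subgroup $H$ with $T/H$ cyclic.
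\end{theorem}

\begin{proof}
The conditions are clearly necessary. Assume that $\vphi$ satisfies them. Decompose $T_0$ into cyclic groups with generators $s_i$ of orders $n_i$. After scaling, the $z_{s_i}$ generate $\cB$ with defining relations $z_{s_i}^{n_i}=1$ and the commutation relations given by $\beta$. So $\cB$ has an automorphism that sends $\FF_sz_s$ to $\FF_sz_{\vphi(s)}$ for all $s$. It extends uniquely to an automorphism $\psi$ of $\bar\cZ$ such that
\begin{equation}\label{eq:equivariant}
\psi(t\cdot z)=\vphi(t)\cdot\psi(z)\quad\text{for all }t\in T,\ z\in\bar\cZ.
\end{equation}

Any $\FF_s$-automorphism of $\bar\cZ$ that commutes with $T$ is the action of an element of $T$. Indeed, after composing with such an element we may assume that it preserves $\cB$, and then it is determined by its restriction to $\cB$. It preserves the eigenspaces $\FF_sz_s$ of $T_0$, so it acts on them by a character of $T_0$. This character is $\beta(s,\cdot)$ for some $s\in T_0$.

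Hence, for $\gamma\in\Gal(\FF_s/\FF)$, the map $\psi^{-1}\gamma\psi\gamma^{-1}$ is the action of some $c\in T$. The equation $\chi_{\vphi(H)}=\vphi\circ\chi_H$ says that this map fixes the primitive idempotents of $\bar\cZ^H$, so $c\in H$. The subgroups with cyclic quotient intersect trivially, so $c=0$. Therefore $\psi$ is defined over $\FF$. By Skolem--Noether it extends from $\cZ$ to an automorphism of $\cD$. By \eqref{eq:Dt} and \eqref{eq:equivariant}, the extension maps $\cD_t$ onto $\cD_{\vphi(t)}$.
\end{proof}

\begin{remark}
Theorems \ref{th:RE} and \ref{th:csa} give the Weyl group of every fine grading on a central simple algebra. If $\FF$ is separably closed, then $T_0=T$, all $\chi_H$ are trivial, and we obtain the group $\Aut(T,\beta)$ of \cite{EKW}.
\end{remark}

\section{Cayley algebras}\label{se:oct}

We denote the norm of a Cayley algebra $\cC$ by $n$ and its trace by $\tr$. The polar form of a quadratic form $q$ is written $q(x,y)$. A form on a graded space is \emph{homogeneous of degree $d$} if, in coordinates relative to a homogeneous basis, it involves only monomials whose variables have degrees adding up to $d$. For any grading on $\cC$, the norm has degree $0$.

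\subsection{Fine gradings on Cayley algebras}

The following notation is fixed for the rest of the paper:
\begin{itemize}
\item if $\chr\FF\ne2$, then $K=\FF$, with norm $n(\alpha)=\alpha^2$, and $m=3$;
\item if $\chr\FF=2$, then $K$ is a separable quadratic field extension of $\FF$, with its norm $n$, and $m=2$.
\end{itemize}
Put $T=\ZZ_2^m$, with basis $t_1,\dots,t_m$. Given a homomorphism $\nu\colon T\to\FF^\times/n(K^\times)$, double $K$ successively by elements $w_1,\dots,w_m$ with $n(w_i)\in\nu(t_i)$, and set $\deg w_i=t_i$. The result is a Cayley algebra $\cC(K,\nu)$ with a division grading whose universal group is $T$. We have $\cC_0=K$, and $n$ maps $\cC_t\setminus\{0\}$ onto the coset $\nu(t)$.

These gradings are fine, by the following observation:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{a graded space with a homogeneous quadratic form $q$ similar to the norm of $K$ has only one nonzero component.}
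\end{equation}
Only characteristic $2$ needs an argument. If there were two components, of degrees $g\ne h$, then $2g=2h=\deg q$, since $q$ is anisotropic. So they would be orthogonal lines, and the alternating polar form of $q$ would vanish.

\begin{theorem}[\cite{E98}; see also \cite{EKG2}]\label{th:E98}
A fine grading on a Cayley algebra over $\FF$ is equivalent to the Cartan $\ZZ^2$-grading on the split algebra or to the grading on some $\cC(K,\nu)$.\hfill$\square$
\end{theorem}

In particular, a grading without nonzero isotropic homogeneous elements can be refined to one of the form $\cC(K,\nu)$.

\subsection{Weyl groups}

The automorphisms used in \cite[\S3.2]{EKW} for the Cartan grading are defined over the prime field, so its Weyl group is dihedral of order $12$ for every $\FF$. For the other gradings, the isomorphism criterion below is the one in \cite[Theorem 10]{EKG2}.

\begin{theorem}\label{th:oct}
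An automorphism $\vphi$ of $T$ is induced by an equivalence $\cC(K,\nu)\to\cC(K',\nu')$ if and only if $K\cong K'$ and $\nu'\vphi=\nu$. Hence the Weyl group of $\cC(K,\nu)$ is
\[
\{\vphi\in\Aut(T)\mid\nu\vphi=\nu\}\cong\Hom(T/R,R)\rtimes GL(R),\qquad R=\ker\nu.
\]
\end{theorem}

\begin{proof}
An equivalence preserves the identity component and the norm. Conversely, choose $w_i'$ of degree $\vphi(t_i)$ with $n(w_i')=n(w_i)$. The two algebras are then obtained from isomorphic fields by doubling with the same parameters, so there is an isomorphism with $w_i\mapsto w_i'$. Finally, $\nu\vphi=\nu$ means that $\vphi$ preserves $R$ and acts trivially on $T/R$.
\end{proof}

\section{Albert algebras}\label{se:Albert}

Our references are \cite{McC} and \cite[Chapters VI, VII, IX]{GPR}. An Albert algebra $\cA$ has a cubic norm $N$, a quadratic adjoint $x^\#$ with polarization $x\times y$, and a nondegenerate symmetric trace form $\Tr(x,y)$. They are related by
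\[
N(x+y)=N(x)+\Tr(x^\#,y)+\Tr(x,y^\#)+N(y).
\]
Put $\Tr(x)=\Tr(x,1)$ and $S(x)=\Tr(x^\#)$. The trilinear form $N(x,y,z)=\Tr(x\times y,z)$ is symmetric, and $x$ is invertible if and only if $N(x)\ne0$. The following identities hold in all scalar extensions:
\begin{gather}
x^{\#\#}=N(x)x,\qquad 1\times x=\Tr(x)1-x,\qquad x^2=x^\#+\Tr(x)x-S(x)1,\notag\\
S(x,y)=\Tr(x)\Tr(y)-\Tr(x,y),\qquad N(x^\#)=N(x)^2,\notag\\
U_xy=\Tr(x,y)x-x^\#\times y,\qquad (U_xy)^\#=U_{x^\#}y^\#,\notag\\
x^\#\times(x\times y)=N(x)y+\Tr(x^\#,y)x,\label{eq:I1}\\
x\times(x^\#\times y)=N(x)y+\Tr(x,y)x^\#,\label{eq:I2}\\
(x\times y)^\#+x^\#\times y^\#=\Tr(x^\#,y)y+\Tr(x,y^\#)x,\label{eq:I3}\\
N(x\times y)=\Tr(x^\#,y)\Tr(x,y^\#)-N(x)N(y).\label{eq:I4}
\end{gather}
Differentiating \eqref{eq:I1} with respect to $x$ in the direction $1$ gives
\begin{equation}\label{eq:I5}
(1\times x)\times(x\times y)+x^\#\times(1\times y)=S(x)y+\Tr(1\times x,y)x+\Tr(x^\#,y)1.
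\end{equation}

Over any ring of scalars, a linear bijection of Albert algebras is an isomorphism if and only if it preserves $N$ and $1$. Hence \emph{a decomposition $\cA=\bigoplus\cA_g$ is a grading if and only if $1\in\cA_0$ and $N$ is homogeneous of degree $0$}. In that case the forms $\Tr$ and $S$ have degree $0$, and we have $\cA_g^\#\subset\cA_{2g}$ and $\cA_g\times\cA_h\subset\cA_{g+h}$.

Suppose $e^\#=0$ and $\Tr(e)=1$, so that $e$ is an idempotent of rank one. Its Peirce decomposition is
\[
\cA=\FF e\oplus V'\oplus V,\qquad V=e\times\cA,\quad V'=\{w\mid e\times w=0,\ \Tr(w)=0\},
\]
with $\dim V=10$ and $\dim V'=16$. The form $S$ is nondegenerate on $V$, the element $f=1-e$ lies in $V$, and $S(f)=1$. For $v\in V$ and $w\in V'$ we have
\begin{equation}\label{eq:Peirce}
\begin{gathered}
v^\#=S(v)e,\qquad N(\alpha e+v)=\alpha S(v),\qquad S(v,f)=\Tr(v),\\
N(w)=0,\qquad w^\#\in V.
\end{gathered}
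\end{equation}

\begin{df}
A \emph{triad} is a triple $(r_1,r_2,r_3)$ with $r_i^\#=0$ and $N(r_1+r_2+r_3)=1$. For $\{i,j,k\}=\{1,2,3\}$ we set
\[
P_i=\{z\in\cA\mid r_j\times z=r_k\times z=0\},\qquad q_i(z)=-N(r_i+z)\quad(z\in P_i).
\]
The triad is a \emph{frame} if $r_1+r_2+r_3=1$, and it is \emph{hyperbolic} if $1+r_1\in P_1$.
\end{df}

For a frame, $N(\sum\alpha_ir_i)=\alpha_1\alpha_2\alpha_3$ gives $\Tr(r_i)=1$. So the $r_i$ form a complete orthogonal system of rank one idempotents, and the $P_i$ are its off-diagonal Peirce spaces. Any element $r$ of norm $1$ is the unit of an isotope of $\cA$, an Albert algebra with the same norm and with adjoint $x\mapsto U_rx^\#$. Thus a triad is a frame in an isotope, and Jacobson's coordinatization theorem \cite[\S\S37, 39]{GPR} takes the following form.

\begin{proposition}\label{pr:coord}
For any triad, $\cA=\bigoplus_i\FF r_i\oplus\bigoplus_iP_i$, each $q_i$ is a nondegenerate quadratic form, and $U_rz^\#=-q_i(z)r_i$ for $z\in P_i$, where $r=r_1+r_2+r_3$. Let $u\in P_1$ and $v\in P_2$ be such that $\beta_1=q_1(u)$ and $\beta_2=q_2(v)$ are nonzero, and put $\beta_3=\beta_1\beta_2$. Then there are a Cayley algebra $\cC$ and linear bijections $\iota_i\colon\cC\to P_i$ with $\iota_1(1)=u$, $\iota_2(1)=v$ and
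\begin{equation}\label{eq:norm}
N\Bigl(\sum_i\alpha_ir_i+\sum_i\iota_i(c_i)\Bigr)=\alpha_1\alpha_2\alpha_3-\sum_i\beta_i\alpha_in(c_i)+\beta_3\tr(c_1c_2c_3).
\end{equation}
Conversely, for any $\cC$ and $\beta_1,\beta_2\in\FF^\times$, the form \eqref{eq:norm} and any element of norm $1$, taken as the unit, define an Albert algebra.\hfill$\square$
\end{proposition}

For a frame, \eqref{eq:norm} gives $S=-q_i$ and $\Tr=0$ on $P_i$. For a hyperbolic triad it gives $q_1(1+r_1)=1$ and $S=q_1$ on $P_1$.

\subsection{Fine gradings on Albert algebras}

We begin with the list. The symbol $\omega$ stands for a primitive third root of unity; in particular, $\omega\notin\FF$ if $\chr\FF=3$.

\smallskip
\noindent\underline{Cartan grading}:\quad The group scheme $\bAut(\cA)$ is semisimple of type $F_4$. If $\cA$ is split, it has a split maximal torus. The weight decomposition of $\cA$ relative to this torus is the Cartan grading.

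\smallskip
For the next two families, note that if $\cC$ is graded by $G$ and $g_1,g_2\in G$, then the form \eqref{eq:norm} has degree $0$ for the assignment
\begin{equation}\label{eq:deg}
\begin{gathered}
\deg r_1=-2g_1,\qquad\deg r_2=-2g_2,\qquad\deg r_3=2g_1+2g_2,\\
\deg\iota_1(\cC_t)=g_1+t,\quad\deg\iota_2(\cC_t)=g_2+t,\quad\deg\iota_3(\cC_t)=-g_1-g_2+t.
\end{gathered}
\end{equation}

\noindent\underline{$\ZZ_2^2\times T$-gradings}:\quad Let $G=\ZZ_2^2\times T$, let $g_1,g_2$ be a basis of $\ZZ_2^2$, and let $\nu\colon G\to\FF^\times/n(K^\times)$ be a homomorphism. Take $\cC=\cC(K,\nu|_T)$, elements $\beta_i\in\nu(g_i)$ for $i=1,2$, and the unit $r_1+r_2+r_3$. Then \eqref{eq:deg} is a grading with support $\{0\}\cup(G\setminus T)$, and
\begin{equation}\label{eq:nuII}
-S(\cA_g\setminus\{0\})=\nu(g)\quad\text{for }g\notin T.
\end{equation}

\noindent\underline{$\ZZ\times T$-gradings}:\quad Let $G=\ZZ\times T$, let $g_1=0$, and let $g_2$ generate $\ZZ$. Take $\cC=\cC(K,\nu)$, $\beta_1=\beta_2=1$, and the unit $-r_1+\iota_1(1)$. Then $(r_1,r_2,r_3)$ is a hyperbolic triad, \eqref{eq:deg} is a grading with $\cA_0=\FF r_1\oplus\iota_1(K)$, and
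\begin{equation}\label{eq:nuIII}
S(\cA_t\setminus\{0\})=\nu(t)\quad\text{for }0\ne t\in T.
\end{equation}

\noindent\underline{$\ZZ_3^2$- and $\ZZ_3^3$-gradings}:\quad Let $\cB$ be a central simple associative algebra of degree $3$, with reduced norm $N$ and reduced trace $\Tr$, and let $\lambda\in\FF^\times$. The \emph{first Tits construction} $J(\cB,\lambda)$ is the Albert algebra $\cB^3$ with unit $(1,0,0)$ and norm
\begin{equation}\label{eq:Tits}
N(a,b,c)=N(a)+\lambda N(b)+\lambda^2N(c)-\lambda\Tr(abc).
\end{equation}
An $H$-grading on $\cB$ gives an $H\times\ZZ_3$-grading on $J(\cB,\lambda)$, in which the three summands have degrees $0,1,2$ in $\ZZ_3$. We use two division gradings on $\cB$:
\begin{itemize}
\item the $\ZZ_3$-grading on a cyclic algebra $L\oplus Lx\oplus Lx^2$, where $L/\FF$ is a cyclic cubic field extension, $\sigma$ generates its Galois group, $x\ell=\sigma(\ell)x$ for $\ell\in L$, and $x^3=\alpha\in\FF^\times$;
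\item if $\omega\in\FF$, the $\ZZ_3^2$-grading on a symbol algebra $\bigoplus\FF x^iy^j$, where $xy=\omega yx$, $x^3=\alpha\in\FF^\times$ and $y^3=\alpha'\in\FF^\times$.
\end{itemize}
We obtain division gradings on $J(\cB,\lambda)$ by $G=\ZZ_3^2$ and $G=\ZZ_3^3$, with identity components $L$ and $\FF$. Let $\nu\colon G\to\FF^\times/N(\cA_0\setminus\{0\})$ be the homomorphism that sends the standard basis to the classes of $\alpha,\lambda$, respectively $\alpha,\alpha',\lambda$. The second grading generalizes the one in \cite{DM,EKF4}.

\begin{theorem}\label{th:main}
Let $\FF$ be any field. Up to equivalence, the fine gradings on Albert algebras over $\FF$ are exactly the following:
\begin{enumerate}
\item the Cartan grading on the split algebra;
\item the $\ZZ_2^2\times T$-gradings;
\item the $\ZZ\times T$-gradings;
\item the $\ZZ_3^3$-gradings, if $\omega\in\FF$;
\item the $\ZZ_3^2$-gradings, if $\omega\notin\FF$;
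\item the trivial grading on a division algebra that is not a first Tits construction.
\end{enumerate}
The universal group is $\ZZ^4$ in case (1), the group named in cases (2)--(5), and trivial in case (6). The Weyl group is $W(F_4)$ in case (1) and trivial in case (6). In cases (2)--(5) it is the stabilizer of $\nu$ in the group $\cG$ of Figure \ref{fig:table}, and the equivalence classes correspond bijectively to the $\cG$-orbits of homomorphisms $\nu$, taken for each field $K$ or $L$ up to isomorphism.
\end{theorem}

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$G$ & $\nu$ & $\cG$\\ \hline
$\ZZ_2^2\times T$ & $G\to\FF^\times/n(K^\times)$ & $\{\vphi\in\Aut(G)\mid\vphi(T)=T\}$\\
$\ZZ\times T$ & $T\to\FF^\times/n(K^\times)$ & $\Aut(G)$\\
$\ZZ_3^3$ & $G\to\FF^\times/(\FF^\times)^3$ & $SL_3(3)$\\
$\ZZ_3^2$ & $G\to\FF^\times/N_{L/\FF}(L^\times)$ & $SL_2(3)$
\end{tabular}
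\caption{The Weyl group is the stabilizer of $\nu$ in $\cG$. Here $T=\ZZ_2^3$ if $\chr\FF\ne2$, and $T=\ZZ_2^2$ if $\chr\FF=2$. In the last two rows, $\omega$ and the generator $\sigma$ of $\Gal(L/\FF)$ are fixed.}\label{fig:table}
\end{figure}

The list is established in \S\S\ref{ss:nondiv}--\ref{ss:div}. The Weyl groups and the equivalences are determined in \S\S\ref{ss:Cartan}--\ref{ss:three}.

\subsection{Gradings that are not division gradings}\label{ss:nondiv}

In \cite{EKF4} the gradings are sorted by the structure of the identity component. Here we look instead for a homogeneous triad, which works over any field.

A hyperbolic triad defines a $\ZZ$-grading, in which
\begin{equation}\label{eq:Zgrading}
r_1,\ r_2,\ r_3,\ P_1,\ P_2,\ P_3\quad\text{have degrees}\quad 0,\ -2,\ 2,\ 0,\ 1,\ -1.
\end{equation}
Indeed, $N$ and $1$ then have degree $0$. Hyperbolic triads arise as follows. Let $e$ be a rank one idempotent and let $x,y\in V=e\times\cA$ satisfy
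\begin{equation}\label{eq:pair}
S(x)=S(y)=\Tr(x)=\Tr(y)=0,\qquad S(x,y)=-1.
\end{equation}
By \eqref{eq:Peirce}, $(-e,x,y)$ is a triad, and its space $P_1$ contains all $v\in V$ with $S(v,x)=S(v,y)=0$. In particular $1-e\in P_1$, so the triad is hyperbolic.

\begin{lemma}\label{le:triad}
Suppose that a grading on $\cA$ is not a division grading. Then either $\cA_0$ contains a frame, or there is a hyperbolic triad of homogeneous elements with $r_1\in\cA_0$.
\end{lemma}

\begin{proof}
Take a homogeneous $x\ne0$ with $N(x)=0$. Replacing $x$ by $x^\#$ if the latter is nonzero, we may assume $x^\#=0$.

Suppose $\Tr(x)\ne0$. Then $e=x/\Tr(x)$ is a rank one idempotent in $\cA_0$, and its Peirce spaces are graded. Take a homogeneous $0\ne w\in V'$. Put $x'=w$ if $w^\#=0$, and $x'=w^\#$ otherwise. Then $x'$ is homogeneous and $x'^\#=0$. If $\Tr(x')\ne0$, then $x'=w^\#\in V$, so $e_2=x'/\Tr(x')$ lies in $V\cap\cA_0$. We have $S(f-e_2)=1-1+0=0$, and hence $(e,e_2,f-e_2)$ is a frame in $\cA_0$. If $\Tr(x')=0$, we replace $x$ by $x'$.

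It remains to consider $0\ne x\in\cA_g$ with $x^\#=0$ and $\Tr(x)=0$. Choose $y_0\in\cA_{-g}$ with $\Tr(x,y_0)=1$, and let $y_1=U_{y_0}x\in\cA_{-g}$. Then $y_1^\#=0$ and
\[
\Tr(x,y_1)=1-\Tr(x\times x,y_0^\#)=1.
\]
The element $e=-x\times y_1\in\cA_0$ satisfies $e^\#=0$ by \eqref{eq:I3}, and $\Tr(e)=-S(x,y_1)=1$. Identity \eqref{eq:I5} gives $x\times(x\times y_1)=x$. So $x=-e\times x$ lies in $V=e\times\cA$.

There is $y'\in V\cap\cA_{-g}$ with $S(x,y')=-1$ and $S(f,y')=0$. For $g\neq0$ the second condition is automatic. For $g=0$ we use that $x$ and $f$ are linearly independent, since $S(x)=0\ne S(f)$. Put $y=y'+S(y')x$. This element is homogeneous, because $S(y')\ne0$ forces $2g=0$. Now \eqref{eq:pair} holds, and $(-e,x,y)$ is the required triad.
\end{proof}

If a triad consists of homogeneous elements, then the $P_i$ are graded subspaces and $q_i$ is homogeneous of degree $-\deg r_i$.

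\begin{lemma}\label{le:coord}
Let $\cA$ be $G$-graded and let $(r_1,r_2,r_3)$ be a triad of homogeneous elements.
\begin{enumerate}
\item[(a)] If $u$ and $v$ in Proposition \ref{pr:coord} are homogeneous, of degrees $g_1$ and $g_2$, then $\cC$ has a $G$-grading for which \eqref{eq:deg} holds.
\item[(b)] If $\deg r_1=0$ and some $P_i$ contains a nonzero homogeneous isotropic element, then $(P_1,q_1)$ has a hyperbolic basis of homogeneous elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The degrees of the $r_i$ are forced by $q_1(u)\ne0$, $q_2(v)\ne0$ and $N(r_1,r_2,r_3)=1$. Put $g_3=-g_1-g_2$ and $\cC^i_t=\iota_i^{-1}(P_i\cap\cA_{g_i+t})$. By \eqref{eq:norm},
\[
\tr(\cC^1_s\,\cC^2_{s'}\,\cC^3_{s''})=0\quad\text{unless }s+s'+s''=0.
\]
Since $1\in\cC^1_0\cap\cC^2_0$, both decompositions $\cC^1$ and $\cC^2$ are dual to $\cC^3$ under the nondegenerate form $\tr(cc')$. So they coincide, and the displayed condition says that they define a grading of the algebra $\cC$. For this grading $\tr(cc')$ has degree $0$. Hence it is its own dual and coincides with $\cC^3$.

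(b) Let $z\in P_i$ be such an element and let $\{i,j,k\}=\{1,2,3\}$. The subspace $\{w\in P_j\mid N(z,w,P_k)=0\}$ is graded. In any coordinates \eqref{eq:norm}, it is the kernel of left or right multiplication by a nonzero isotropic element of $\cC$. So it is totally isotropic of dimension $4$. Applying this once or twice, we find such a graded subspace in $P_1$.

Let $x_1,\dots,x_4$ be a homogeneous basis of it, and choose $y_k\in P_1$ of degree $-\deg x_k$ with $q_1(x_k,y_l)=\delta_{kl}$. For $k=1,\dots,4$ in turn, replace $y_k$ by
\[
y_k-q_1(y_k)x_k-\sum_{l<k}q_1(y_k,y_l)x_l .
\]
Every nonzero term has the degree of $y_k$, and the resulting basis is hyperbolic.
\end{proof}

\begin{proposition}\label{pr:nondiv}
A fine grading $\Gamma$ that is not a division grading is of type (1), (2) or (3) in Theorem \ref{th:main}.
\end{proposition}

\begin{proof}
Suppose first that $\cA_0$ contains a frame, and that the $P_i$ contain no nonzero homogeneous isotropic elements. Apply Lemma \ref{le:coord}(a) with any nonzero homogeneous $u$ and $v$. The grading on $\cC$ has no such elements either, so it can be refined to some $\cC(K,\nu)$. The associated $\ZZ_2^2\times T$-grading refines $\Gamma$, and hence equals $\Gamma$.

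Suppose next that $\cA_0$ contains a frame and that some $P_i$ does contain such an element. Then the coordinate algebra is split, so $\cA$ is split. Take a basis $x_k,y_k$ of $P_1$ as in Lemma \ref{le:coord}(b). Each pair $x_k,y_k$ satisfies \eqref{eq:pair} with $e=r_1$, so we get four homogeneous hyperbolic triads $(-e,x_k,y_k)$. The components of their $\ZZ$-gradings \eqref{eq:Zgrading} are $\Gamma$-graded subspaces. As $\Gamma$ is fine, these four gradings are coarsenings of $\Gamma$. In the $k$-th of them, $y_l$ has degree $2\delta_{kl}$. So together they define a split torus of rank $4$ in $\bAut(\cA)$, which acts by scalars on the components of $\Gamma$. This torus is maximal, hence equal to its centralizer, so it contains the image of $G^D$. Thus $\Gamma$ is its weight decomposition.

Finally, suppose that $\cA_0$ contains no frame, and take a hyperbolic triad as in Lemma \ref{le:triad}. Put $f=1+r_1\in P_1\cap\cA_0$. If some $P_i$ had a nonzero homogeneous isotropic element, then by Lemma \ref{le:coord}(b) we could write $f=e_2+e_3$ with isotropic $e_2,e_3\in P_1\cap\cA_0$. Then $e_2^\#=e_3^\#=0$, and $(-r_1,e_2,e_3)$ would be a frame in $\cA_0$. So there is no such element. Take a homogeneous $0\ne v\in P_2$. Replacing $(r_2,r_3)$ by $(\mu r_2,\mu^{-1}r_3)$ multiplies $q_2$ by $\mu$, so we may assume $q_2(v)=1$. Apply Lemma \ref{le:coord}(a) with $u=f$ and refine the grading on $\cC$ as before. We obtain a $\ZZ\times T$-grading that refines $\Gamma$, and hence equals $\Gamma$.
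\end{proof}

\begin{proposition}\label{pr:fine}
The gradings of types (2) and (3) are fine, and their universal groups are $\ZZ_2^2\times T$ and $\ZZ\times T$, respectively.
\end{proposition}

\begin{proof}
Let $\Gamma'$ be a refinement. In type (2), no $\cA_g$ with $g\ne0$ is split by $\Gamma'$, by \eqref{eq:star} applied to $S$. For $0\ne z\in\cA_g\subset P_i$, the element $z^\#=-q_i(z)r_i$ is then $\Gamma'$-homogeneous. Since $\Tr(r_i)=1$, all $r_i$ have degree $0$ in $\Gamma'$.

In type (3), the elements $r_2,r_3$ span components, so they are $\Gamma'$-homogeneous. Hence $P_1$ is $\Gamma'$-graded, and $q_2$, $q_3$ and $q_1=S|_{P_1}$ are $\Gamma'$-homogeneous. By \eqref{eq:star}, each $\iota_i(\cC_t)$ lies in one component of $\Gamma'$. For $\iota_1(K)$ this is the identity component, because $\Tr(\iota_1(c))=\tr(c)$ does not vanish identically on $K$. The identity component then also contains $r_1=\iota_1(1)-1$. So $\Gamma'=\Gamma$ in both types.

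In any realization of $\Gamma$ over a group, Lemma \ref{le:coord}(a) shows that the degrees are given by \eqref{eq:deg}, with $2g_1=2g_2=0$ in type (2) and $g_1=0$ in type (3). As $T$ is the universal group of $\cC(K,\nu)$, the last assertion follows.
\end{proof}

\subsection{Division gradings}\label{ss:div}

Write $a.y=-a\times y$. The next lemma is a graded form of the recognition of first Tits constructions by Kummer elements \cite[Chapter VII]{GPR}. We include a proof.

\begin{lemma}\label{le:Tits}
Let $\cA=\cA^0\oplus\cA^1\oplus\cA^2$ be a $\ZZ_3$-grading, and let $z\in\cA^1$ have norm $\lambda\neq0$. Then $a\mapsto a.z$ and $a\mapsto a.z^\#$ are bijections from $\cA^0$ onto $\cA^1$ and $\cA^2$. The rule $(ab).z=a.(b.z)$ makes $\cA^0$ an alternative algebra with unit $1$, in which $aa=a^2$ and $aa^\#=N(a)1$. The norm of $a+b.z+c.z^\#$ is given by \eqref{eq:Tits}.
\end{lemma}

\begin{proof}
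By \eqref{eq:I1} and \eqref{eq:I2}, we have $z^\#\times(z\times a)=\lambda a$ for $a\in\cA^0$, and $z\times(z^\#\times y)=\lambda y$ for $y\in\cA^1$. This gives the first bijection, and the second is obtained in the same way from $z^\#$. It also gives $\Tr(b.z,c.z^\#)=\lambda\Tr(b,c)$.

For $a\in\cA^0$ and $y\in\cA^1\cup\cA^2$ we have $1.y=y$, and \eqref{eq:I2}--\eqref{eq:I5} become
\[
a.(a^\#.y)=N(a)y,\quad (a.y)^\#=a^\#.y^\#,\quad N(a.y)=N(a)N(y),\quad a.(a.y)=a^2.y.
\]
So $1$ is a unit for the product, $aa^\#=N(a)1$, $aa=a^2$, and the left alternative law holds. Define a second product by $(c*a).z^\#=a.(c.z^\#)$. It has unit $1$ and satisfies the right alternative law. Computing $N(a,b.z,c.z^\#)$ in two ways, we get
\[
N(a,b.z,c.z^\#)=-\lambda\Tr(ab,c)=-\lambda\Tr(b,c*a).
\]
Taking $c=1$ gives $\Tr(ab)=\Tr(a,b)$. The formula for the norm follows, since all other mixed terms vanish for reasons of degree.

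It remains to show that the two products agree. Taking adjoints in $(ab).z=a.(b.z)$ gives $(ab)^\#=b^\#*a^\#$, and this holds in all scalar extensions. Substitute $1+\veps a$ and $1+\veps'b$, where $\veps^2=\veps'^2=0$. The coefficient of $\veps\veps'$ is
\[
1\times(ab)+a\times b=(\Tr(b)1-b)*(\Tr(a)1-a).
\]
Since $a\times b=ab+ba-\Tr(a)b-\Tr(b)a+S(a,b)1$ and $\Tr(ab)=\Tr(a,b)$, this simplifies to $ba=b*a$.
\end{proof}

\begin{proposition}\label{pr:div}
The support $G$ of a division grading on $\cA$ is a group isomorphic to $\ZZ_3^k$ with $k\le3$, and it is the universal group. Suppose $k\ge1$. Let $g_1,\dots,g_k$ be any basis of $G$, let $H=\langle g_1,\dots,g_{k-1}\rangle$, and let $0\ne z\in\cA_{g_k}$. Then $\cB=\bigoplus_{h\in H}\cA_h$, with the product of Lemma \ref{le:Tits}, is an $H$-graded central simple associative algebra of degree $3$, and $\cA\cong J(\cB,N(z))$ as graded algebras. Moreover:
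\begin{itemize}
\item if $k=1$, then $\cB$ is a division algebra;
\item if $k=2$, then $\cB$ is a cyclic algebra, graded as above;
\item if $k=3$, then $\omega\in\FF$ and $\cB$ is a symbol algebra, graded as above.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0\ne x\in\cA_g$. Since $N(x)\ne0$, we have $3g=0$ and $0\neq x^\#\in\cA_{2g}$. For $h\ne g$, identity \eqref{eq:I1} shows that $y\mapsto x\times y$ imbeds $\cA_h$ in $\cA_{g+h}$. So the support is an elementary $3$-group, and its addition is forced by the decomposition. For $g\neq 0$, taking $h=0$ and $h=-g$ gives $\dim\cA_{-g}\le\dim\cA_0\le\dim\cA_g$. Thus all components have the same dimension, namely $3^{3-k}$.

Apply Lemma \ref{le:Tits} to the coarsening by $G/H$. Then $\cB$ is an $H$-graded alternative algebra of dimension $9$, and its nonzero homogeneous elements are invertible. An alternative division algebra is either associative or a Cayley algebra over its center \cite{ZSSS}. Since $\cB_0$ has odd dimension, it is associative. For $k=1$ we have $\cB=\cB_0$. For $k=2$, $\cB_0$ is a cubic field. For $k=2$ and $k=3$, therefore, $\cB$ is generated by two elements, and so it is associative by Artin's theorem.

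Every $a\in\cB$ is a root of $p_a=X^3-\Tr(a)X^2+S(a)X-N(a)$, also after scalar extension. Suppose that $\cB$ is commutative. Differentiating $p_a(a)=0$ gives
\[
p_a'(a)\,\cB\subset\FF+\FF a+\FF a^2,
\]
so $p_a'(a)$ is never invertible. But $\Tr$ does not vanish on $\cB_0=\cA_0$, since the trace form is nondegenerate there. If $k\le2$, choose $a\in\cB_0\setminus\FF$ with $\Tr(a)\ne0$. Then $a$ has degree $3$ in the field $\cB_0$ and $p'_a\ne0$, so $p_a'(a)$ is invertible. If $k=3$, then $3=\Tr(1)\ne0$, and $p_a'(a)=3a^2$ is invertible for $0\ne a\in\cB_{g_1}$. In both cases we have a contradiction, so $\cB$ is not commutative.

For $k=1$ this means that $\cB$ is central of degree $3$. For $k\ge2$, a homogeneous element $x$ of nonzero degree satisfies $x^3=N(x)1$. If $k=2$, conjugation by $x$ is a nontrivial automorphism of the field $\cB_0$, so $\cB$ is a cyclic algebra. If $k=3$, generators $x,y$ of degrees $g_1,g_2$ satisfy $xy=\zeta yx$ with $\zeta^3=1\ne\zeta$, so $\cB$ is a symbol algebra. In all cases $p_a$ is the reduced characteristic polynomial. The map $(a,b,c)\mapsto a+b.z+c.z^\#$ preserves norms, units and degrees, so it is the required isomorphism.
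\end{proof}

\begin{corollary}\label{co:div}
The fine division gradings are those of types (4), (5) and (6).
\end{corollary}

\begin{proof}
A refinement of a division grading is a division grading, and it is proper if and only if $k$ increases. So the gradings with $k=3$ are fine, and so are those with $k=2$ if $\omega\notin\FF$. If $k=2$ and $\omega\in\FF$, the eigenspaces of $\sigma$ on $L$ refine the grading on $\cB$, and hence that on $\cA$. If $k=1$, then $\cB$ is cyclic by Wedderburn's theorem, and again the grading can be refined. Finally, $k=0$ is the trivial grading on a division algebra. It has a proper refinement if and only if $\cA$ is a first Tits construction.
\end{proof}

\subsection{Cartan grading}\label{ss:Cartan}

\begin{theorem}
Over any field, the Cartan grading $\Gamma$ is fine and unique up to equivalence. Its universal group is $\ZZ^4$, and $W(\Gamma)=W(F_4)$.
\end{theorem}

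\begin{proof}
Let $\mathbf S$ be the split maximal torus defining $\Gamma$. For any refinement of $\Gamma$, realized over any group $G$, the image of $G^D$ centralizes $\mathbf S$ and hence lies in $\mathbf S$. So $\Gamma$ is fine, and $U(\Gamma)$ is the character group of $\mathbf S$. Split maximal tori are conjugate under $\Aut(\cA)$, which gives uniqueness. The groups $\Aut(\Gamma)$ and $\Stab(\Gamma)$ consist of the $\FF$-points of the normalizer and the centralizer of $\mathbf S$. In a split reductive group, every element of the Weyl group of the root system is represented by an $\FF$-point of the normalizer.
\end{proof}

\subsection{$\ZZ_2^2\times T$- and $\ZZ\times T$-gradings}

\begin{theorem}\label{th:two}
Let $\Gamma$ and $\Gamma'$ be gradings on $\cA$ and $\cA'$, both of type (2) or both of type (3), with universal group $G$ and parameters $(K,\nu)$ and $(K',\nu')$. An automorphism $\vphi$ of $G$ is induced by an equivalence from $\Gamma$ to $\Gamma'$ if and only if
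\[
K\cong K',\qquad\vphi(T)=T,\qquad\nu'\vphi=\nu.
\]
In particular, $W(\Gamma)=\{\vphi\in\Aut(G)\mid\vphi(T)=T,\ \nu\vphi=\nu\}$.
\end{theorem}

\begin{proof}
In type (2), $T\setminus\{0\}$ is the complement of the support. In type (3), $T$ is the torsion subgroup. The homomorphism $\nu$ is recovered from \eqref{eq:nuII} or \eqref{eq:nuIII}. On the components appearing there, $S$ is similar to the norm of $K$, and this determines $K$. So the conditions are necessary.

Assume that they hold. We choose new coordinates on $\cA'$.

In type (2), $\vphi(g_1)$ and $\vphi(g_2)$ lie in different nontrivial cosets of $T$. After renumbering the frame of $\cA'$, we have $\cA'_{\vphi(g_i)}\subset P_i'$ for $i=1,2$. By \eqref{eq:nuII} these components contain elements $u'$ and $v'$ with $q_1'(u')=\beta_1$ and $q_2'(v')=\beta_2$.

In type (3), $\vphi(g_2)\in\pm g_2+T$. Interchanging $r_2'$ and $r_3'$ if necessary, we have $\cA'_{\vphi(g_2)}\subset P_2'$. Take a nonzero $v'$ in this component, rescale $r_2'$ and $r_3'$ so that $q_2'(v')=1$, and put $u'=1+r_1'$.

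In both cases, Lemma \ref{le:coord}(a) gives coordinates $\iota_i'\colon\cC'\to P_i'$ with the same $\beta_i$ as in $\cA$. The degrees are given by \eqref{eq:deg} with $\vphi(g_i)$ in place of $g_i$, and $\cC'$ has support $T$. The norm on $\cC'_t$ is $\beta_1^{-1}q_1'\circ\iota_1'$. It is therefore similar to the norm of $K'$, and its nonzero values form the coset $\nu'(t)$. So $\cC'$ is $\cC(K',\nu'|_T)$, and Theorem \ref{th:oct} gives an isomorphism $\psi\colon\cC\to\cC'$ with $\psi(\cC_t)=\cC'_{\vphi(t)}$. The linear map
\[
r_i\mapsto r_i',\qquad\iota_i(c)\mapsto\iota_i'(\psi(c))
\]
preserves the norm \eqref{eq:norm} and the unit. Hence it is an equivalence, and it induces $\vphi$.
\end{proof}

\begin{remark}
Put $R=\ker\nu$. In type (3),
\[
W(\Gamma)\cong\ZZ_2\times\bigl(T\rtimes(\Hom(T/R,R)\rtimes GL(R))\bigr).
\]
In type (2), let $i=\dim(R\cap T)$ and $j=\dim R-i$. The group $W(\Gamma)$ consists of the invertible $\vphi$ with $(\vphi-1)G\subset R$ and $(\vphi-1)T\subset R\cap T$. It is an extension of $GL_i(2)\times GL_j(2)$ by a normal subgroup of order $2^{i(m+2-i)+j(2-j)}$.
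\end{remark}

\subsection{$\ZZ_3^2$- and $\ZZ_3^3$-gradings}\label{ss:three}

Consider a division grading with support $G\cong\ZZ_3^k$, where $k=2$ or $3$. For $g\ne0$ and $0\ne x\in\cA_g$ we have $\cA_g=\cA_0.x$ and $N(a.x)=N(a)N(x)$. So $N(\cA_g\setminus\{0\})$ is a coset of $N(\cA_0\setminus\{0\})$. These cosets define a homomorphism on $G$, because $N(x^\#)=N(x)^2$ and, by \eqref{eq:I4}, $N(x\times y)=N(-1)N(x)N(y)$ for homogeneous $x,y$ of different degrees. This is an intrinsic description of $\nu$.

Proposition \ref{pr:div} also attaches an \emph{orientation} to each ordered basis of $G$. For $k=2$ it is the generator $\sigma(g_1,g_2)$ of $\Gal(L/\FF)$ given by conjugation by $\cB_{g_1}$. For $k=3$ it is the factor $\omega(g_1,g_2,g_3)$ by which $\cB_{g_1}$ and $\cB_{g_2}$ commute. Neither depends on $z$, since they are characterized by
\begin{align}
x\times(\ell.y)&=\sigma(g_1,g_2)(\ell).(x\times y),\label{eq:or2}\\
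x\times(y\times w)&=\omega(g_1,g_2,g_3)\;y\times(x\times w),\label{eq:or3}
\end{align}
for $x,y,w$ of degrees $g_1,g_2,g_3$ and $\ell\in L=\cA_0$. The field structure of $L$ is also intrinsic, as it is determined by the powers of a generator. In $J(\cB,\lambda)$ we have $a.(0,b,0)=(0,ab,0)$, so the standard basis has orientation $\sigma$, respectively $\omega$.

\begin{lemma}\label{le:or}
Applying $\vphi\in\Aut(G)$ to a basis raises its orientation to the power $\det\vphi=\pm1$.
\end{lemma}

\begin{proof}
Let $k=2$, $\sigma=\sigma(g_1,g_2)$, $0\ne x\in\cB_{g_1}$ and $0\neq z\in\cA_{g_2}$. By associativity of $\cB$, equation \eqref{eq:or2} holds with this $\sigma$ for every $y\in\cB.z$. So $\sigma(g_1,g_1+g_2)=\sigma$. Next,
\[
\ell.x=\Tr(\ell)x-\ell x-x\ell=\sigma^2(\ell)x.
\]
Hence $z\times(\ell.x)=\sigma^2(\ell).(z\times x)$, that is, $\sigma(g_2,g_1)=\sigma^{-1}$. These two changes of basis generate $GL_2(3)$.

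Let $k=3$. In $\cB$, the commutation factor is inverted by $g_1\leftrightarrow g_2$ and unchanged by $g_2\mapsto g_1+g_2$. Applying \eqref{eq:or3} three times to the nonzero element $x\times(y\times w)$, and using the commutativity of $\times$, we get
\[
\omega(g_1,g_2,g_3)\,\omega(g_2,g_3,g_1)\,\omega(g_3,g_1,g_2)=1.
\]
Three primitive third roots of unity with product $1$ are equal. So the orientation is invariant under cyclic permutations. Permutations and one transvection generate $GL_3(3)$.
\end{proof}

\begin{theorem}\label{th:three}
Let $\Gamma$ and $\Gamma'$ be division gradings with support $G=\ZZ_3^k$, where $k=2$ or $3$. An automorphism $\vphi$ of $G$ is induced by an equivalence from $\Gamma$ to $\Gamma'$ if and only if $\nu'\vphi=\nu$ and some isomorphism $\cA_0\to\cA_0'$ carries the orientation of $(g_i)$ in $\Gamma$ to that of $(\vphi(g_i))$ in $\Gamma'$. In particular, with $R=\ker\nu$,
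\[
W(\Gamma)=\{\vphi\in SL_k(3)\mid\nu\vphi=\nu\}\cong\Hom(G/R,R)\rtimes SL(R).
\]
\end{theorem}

\begin{proof}
The conditions are necessary, by the intrinsic descriptions above. Conversely, choose nonzero $x_i\in\cA_{g_i}$. As $\nu'\vphi=\nu$, there are $x_i'\in\cA'_{\vphi(g_i)}$ with $N(x_i')=N(x_i)$. Apply Proposition \ref{pr:div} with $z=x_k$ and with $z=x_k'$. The resulting algebras $\cB$ and $\cB'$ have the same presentation, so there is an isomorphism between them with $x_i\mapsto x_i'$ for $i<k$. The values of $\lambda$ also agree. By \eqref{eq:Tits} we obtain an equivalence inducing $\vphi$.

Now let $\Gamma'=\Gamma$. Every automorphism of $\cA_0$ fixes $\omega$, respectively commutes with $\sigma$. By Lemma \ref{le:or}, the condition on orientations is therefore $\det\vphi=1$.
\end{proof}

By Lemma \ref{le:or}, a basis with any prescribed orientation exists. Every $\nu$ occurs for that orientation, since $\alpha$, $\alpha'$ and $\lambda$ are arbitrary. So the equivalence classes correspond to $SL_k(3)$-orbits, and the proof of Theorem \ref{th:main} is complete.

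\subsection{Special fields}

If $\FF$ is algebraically closed, then every $\nu$ is trivial, there are no field extensions, and every Albert algebra is split. For $\chr\FF\neq2$ we recover the classification of \cite{DM,EKF4} and the Weyl groups of \cite{EKW}. In the case excluded there, Theorem \ref{th:main} reads as follows.

\begin{corollary}
Over an algebraically closed field of characteristic $2$, the Albert algebra has exactly two fine gradings up to equivalence: the Cartan grading, with Weyl group $W(F_4)$, and a $\ZZ_3^3$-grading, with Weyl group $SL_3(3)$.\hfill$\square$
\end{corollary}

\begin{corollary}
The number of equivalence classes of fine gradings on the Albert algebra over $\FF_q$ is $8$ if $q$ is odd and $q\equiv1\pmod 3$, and $7$ for the other odd $q$. It is $5$ if $q$ is even and $q\equiv1\pmod3$, and $4$ for the other even $q$.
\end{corollary}

\begin{proof}
Over a finite field every Albert algebra is split, the extensions $K$ and $L$ are unique, and norms of field extensions are surjective. Type (1) gives one class. For odd $q$, the map $\nu$ in type (2) is a linear form on $\ZZ_2^5$. There are three orbits: $\nu$ is trivial, or nontrivial but trivial on $T$, or nontrivial on $T$. Type (3) gives two orbits. For even $q$, each of these two types gives one class. Finally, type (4) gives two classes if $q\equiv1\pmod3$, and otherwise type (5) gives one.
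\end{proof}

\begin{remark}
Every semisimple group of type $F_4$ over $\FF$ is $\bAut(\cA)$ for an Albert algebra $\cA$. So Theorem \ref{th:main} classifies, up to rational conjugacy, the maximal diagonalizable subgroup schemes of all such groups; compare \cite{E25}. If $\chr\FF\ne2$, then $\bAut(\cA)\cong\bAut(\Der(\cA))$ by \cite{EKF4}. Hence the same list and the same Weyl groups describe the fine gradings on all central simple Lie algebras of type $F_4$ over $\FF$.
\end{remark}

\end{document}
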